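\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathbf X}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi}

\begin{document}
\title[The linear bound for strongly independent word equations]{A short proof of the linear bound for strongly independent word equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How large an independent system of word equations can be is a long-standing question in combinatorics on words. For systems in $n$ unknowns whose independence is witnessed by solutions of rank $n-1$, Holub and \v Zemli\v cka obtained bounds linear in the lengths of the equations by studying irreducible factors of multivariate polynomials. We give a short proof of the same bounds, with the same constants. It needs no factorization, and rests on the chain rule for Fox derivatives and on the fact that $r$ hyperplanes meeting an open convex set cut it into at least $r+1$ regions.
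\end{abstract}

\maketitle

\section{Introduction}

A system of word equations is independent if the removal of any equation creates a new solution. Ehrenfeucht conjectured that an independent system in finitely many unknowns is finite, and this was proved by Albert and Lawrence \cite{AL} and by Guba \cite{Guba}. Both proofs go through Hilbert's basis theorem and give no bound on the number of equations. In the other direction, Karhum\"aki and Plandowski \cite{KP} constructed independent systems of size $\Theta(n^4)$ in $n$ unknowns.

Saarela \cite{Saarela} obtained upper bounds by turning word equations into linear equations with polynomial coefficients. His bounds concern solutions of rank $n-1$ and are quadratic in the length of an equation. Holub and \v Zemli\v cka \cite{HZ} made them linear. For three unknowns, a longer combinatorial argument of Nowotka and Saarela \cite{NS} has since led to the constant bound $18$, see \cite{Survey}, and Hamai \cite{Hamai} has found an independent system of four equations and announced that four is optimal. For general $n$, we know of no improvement of the bounds in \cite{HZ} and of no other proof of them.

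The argument in \cite{HZ} studies a $2\times2$ determinant $t$ attached to a pair of equations. A common solution of rank $n-1$ is used to produce many substitutions in one variable that annihilate $t$. These are reassembled into a binomial divisor of $t$, the binomials are proved irreducible, and unique factorization shows that their product divides $t$. Finally, the degree and the minimal monomials of $t$ are estimated from this factorization.

In this paper we keep the determinant and dispense with its factorization. If each letter of the target alphabet is given its own indeterminate, then the chain rule shows that a common solution annihilates $t$ in a single substitution. Every monomial of $t$ thus has a partner with which it cancels, and this alone forces $t$ to have many pairwise incomparable monomials. Principal solutions, ranks of sets of lattice points, binomial divisors and the degree estimate are not needed.

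Several ingredients are not new. The determinant, the use of a linear system of corank one, the cancellation of lowest terms and the covering of monomials by chains come from \cite{Saarela}. The idea of finding many minimal monomials by minimizing different linear forms, the treatment of erasing solutions and the passage from pairs to systems come from \cite{HZ}. The derivatives and their chain rule are due to Fox \cite{Fox}. All of these are proved below in the form needed. The only fact about words that we quote is that two words satisfying a nontrivial relation commute \cite[Chapter~1]{Lothaire}.

Section 2 fixes the terminology. Section 3 contains the two main steps, one algebraic (Lemma~\ref{criterion}) and one geometric (Lemma~\ref{regions}). In Section 4 we deduce the bounds for a pair of equations (Theorem~\ref{pair}) and for a system (Theorem~\ref{system}), which are Theorems 19 and 21 of \cite{HZ}.

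\section{Solutions and their rank}

Let $\Xi=\{x_1,\dots,x_n\}$ be a set of unknowns. An \emph{equation} is a pair $E=(u,v)$ of words in $\Xi^*$, and it is \emph{trivial} if $u=v$. We write $|w|_a$ for the number of occurrences of a letter $a$ in a word $w$, and put $|E|=|uv|$ and $|E|_x=|uv|_x$. A morphism $h:\Xi^*\to\Sigma^*$, where $\Sigma$ is any finite alphabet, is a \emph{solution} of $E$ if $h(u)=h(v)$. It \emph{erases} $x$ if $h(x)$ is empty, and it is \emph{nonerasing} if it erases no unknown.

Let $M_h$ be the matrix with entries $|h(x_i)|_a$, whose rows are indexed by $i=1,\dots,n$ and whose columns are indexed by $a\in\Sigma$. Let $\Gamma_h\subseteq\R^n$ be its column space. As in \cite{HZ}, the \emph{rank} of $h$ is $\dim\Gamma_h$, and two morphisms $h$ and $h'$ are \emph{linearly equivalent} if $\Gamma_h=\Gamma_{h'}$. Taking the span over the rationals, as is done there, gives the same notions.

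An erased unknown corresponds to a zero row of $M_h$. Hence a morphism of rank at least $n-1$ erases at most one unknown, and if $h$ has rank $n-1$ and erases $x_i$, then $\Gamma_h$ is the $i$-th coordinate hyperplane. If $h$ is nonerasing, then $\Gamma_h$ meets the open orthant
\[
\Omega=(0,\infty)^n,
\]
because the sum of the columns of $M_h$ is $(|h(x_1)|,\dots,|h(x_n)|)$.

\section{Word equations and Fox derivatives}

For a finite alphabet $A$, let $R_A$ be the ring of integer polynomials in commuting indeterminates $\overline a$, $a\in A$. A word $w=a_1\cdots a_s$ gives the monomial $\overline w=\overline{a_1}\cdots\overline{a_s}$, the empty word giving $1$. The \emph{derivative} of $w$ with respect to $a\in A$ is
\[
\partial_a w=\sum_{w=paq}\overline p,
\]
with one term for each occurrence of $a$. It is a sum of $|w|_a$ monomials, and these are linearly ordered by divisibility. We denote by $\partial w$ the row vector $(\partial_a w)_{a\in A}$. Clearly
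\begin{equation}\label{product}
\partial(ww')=\partial w+\overline w\,\partial w'.
\end{equation}
In $R_\Xi$ we write $X_i=\overline{x_i}$ and $\X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$. For equations $E=(u,v)$ and $E'$, put
\[
S_E=(S_{E,1},\dots,S_{E,n})=\partial u-\partial v,
\qquad
t_{k\ell}^{E,E'}=S_{E,k}S_{E',\ell}-S_{E,\ell}S_{E',k}.
\]
These are the polynomials used in \cite{Saarela} and \cite{HZ}.

A morphism $h:\Xi^*\to\Sigma^*$ induces the ring homomorphism $\overline h:R_\Xi\to R_\Sigma$ given by $X_i\mapsto\overline{h(x_i)}$, which we apply to vectors coordinatewise. Let $J_h$ be the matrix with rows $\partial h(x_1),\dots,\partial h(x_n)$. The \emph{chain rule}
\begin{equation}\label{chain}
\partial h(w)=\overline h(\partial w)\,J_h
\end{equation}
follows by induction on $|w|$: by \eqref{product}, appending $x_i$ to $w$ adds $\overline{h(w)}\,\partial h(x_i)$ to each side.

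\begin{lemma}\label{nonzero}
If $E$ is nontrivial and $h$ erases at most one unknown, then $\overline h(S_E)\neq0$.
\end{lemma}

\begin{proof}
By \eqref{product}, removing a common prefix from the two sides of $E=(u,v)$ only divides $S_E$ by a monomial. So assume that there is no nonempty common prefix. After exchanging the sides if necessary, $u$ begins with an unknown $x$, and $v$ is empty or begins with an unknown $y\ne x$ that is not erased. Then the constant term of $\overline h(\partial_xu)$ is positive, while that of $\overline h(\partial_xv)$ is zero.
\end{proof}

In particular, taking for $h$ the identity, we see that distinct words over any alphabet have distinct vectors of derivatives. Together with \eqref{chain}, this shows that
\begin{equation}\label{linear}
h\text{ is a solution of }E\quad\Longleftrightarrow\quad\overline h(S_E)\,J_h=0.
\end{equation}

\begin{lemma}\label{criterion}
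Let $h$ be a solution of a nontrivial equation $E$. Then $h$ has rank at most $n-1$. If its rank is $n-1$, then $h$ is a solution of an equation $E'$ if and only if $\overline h\bigl(t_{k\ell}^{E,E'}\bigr)=0$ for all $k<\ell$.
\end{lemma}

\begin{proof}
Suppose that $h$ has rank $\rho\geq n-1$. Substituting $1$ for all indeterminates turns $J_h$ into $M_h$, so $J_h$ has a nonzero minor of order $\rho$. Over the field of fractions of $R_\Sigma$, the space $K=\{s\mid sJ_h=0\}$ therefore has dimension at most $n-\rho$. By \eqref{linear} and Lemma~\ref{nonzero}, it contains the nonzero vector $\overline h(S_E)$. Hence $\rho=n-1$, and this vector spans $K$. By \eqref{linear} again, $h$ solves $E'$ if and only if $\overline h(S_{E'})$ is a multiple of $\overline h(S_E)$, that is, if and only if all the minors $\overline h\bigl(t_{k\ell}^{E,E'}\bigr)$ vanish.
\end{proof}

The condition in the lemma can be read off from the exponents.

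\begin{lemma}\label{cosets}
A polynomial $p=\sum c_\alpha\X^\alpha$ satisfies $\overline h(p)=0$ if and only if $\sum_{\alpha\in C}c_\alpha=0$ for every coset $C$ of the orthogonal complement $\Gamma_h^\perp$. In particular, this property depends only on $p$ and $\Gamma_h$.
\end{lemma}

\begin{proof}
The exponent vector of the monomial $\overline h(\X^\alpha)$ is $\alpha M_h$, and $\alpha M_h=\alpha'M_h$ holds exactly when $\alpha-\alpha'\in\Gamma_h^\perp$.
\end{proof}

Call two monomials \emph{incomparable} if neither divides the other. The next lemma takes the place of the factorization theory in \cite{HZ}.

\begin{lemma}\label{regions}
Let $h_1,\dots,h_r$ be pairwise linearly nonequivalent nonerasing morphisms of rank $n-1$. If $p\in R_\Xi$ is nonzero and $\overline{h_s}(p)=0$ for all $s$, then $p$ contains $r+1$ pairwise incomparable monomials.
\end{lemma}

\begin{proof}
The distinct hyperplanes $H_s=\Gamma_{h_s}$ cut $\Omega$ into at least $r+1$ open regions. Indeed, $H_s\cap\Omega$ is a nonempty open subset of $H_s$, so it is not covered by $H_1,\dots,H_{s-1}$, and therefore $H_s$ splits at least one of the regions formed by them.

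Let $P$ be the set of exponent vectors of the monomials of $p$. Choose points $\beta^{(0)},\dots,\beta^{(r)}$ in different regions so that each linear form $\alpha\mapsto\beta^{(i)}\cdot\alpha$ is injective on $P$; only finitely many hyperplanes have to be avoided. Let $\alpha^{(i)}$ be the element of $P$ at which the $i$-th form is smallest.

Suppose that $\X^{\alpha^{(i)}}$ divides $\X^{\alpha^{(j)}}$ for some $i\neq j$. Since $\beta^{(j)}$ is positive, we have $\beta^{(j)}\cdot\alpha^{(i)}\leq\beta^{(j)}\cdot\alpha^{(j)}$, and so $\alpha^{(i)}=\alpha^{(j)}$. Call this vector $\alpha$. The inequalities
\begin{equation}\label{strict}
\beta\cdot\alpha<\beta\cdot\alpha'\qquad\text{for all }\alpha'\in P\setminus\{\alpha\}
\end{equation}
hold for $\beta=\beta^{(i)}$ and for $\beta=\beta^{(j)}$, hence on the whole segment between these points. The segment lies in $\Omega$ and joins different regions, so it contains a point $\beta$ of some $H_s$. By Lemma~\ref{cosets}, the coset $\alpha+H_s^\perp$ contains a second element $\alpha'$ of $P$. Then $\beta\cdot\alpha=\beta\cdot\alpha'$, contrary to \eqref{strict}.
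\end{proof}

\section{Strongly independent systems}

Following \cite{HZ}, we call a system $T$ of equations in $n\geq2$ unknowns \emph{strongly independent} if each proper subsystem has a solution of rank $n-1$ that does not solve $T$. Equivalently, for each $E\in T$ some morphism of rank $n-1$ solves all equations of $T$ except $E$. The equations of such a system are nontrivial, and its subsystems are again strongly independent.

Lemma~\ref{regions} does not cover erasing solutions. For these we use the argument of \cite[Lemmas 15 and 16]{HZ}.

\begin{lemma}\label{erasing}
Let $x$ and $y$ be distinct unknowns. If a nontrivial equation $E$ has a solution of rank $n-1$ erasing $x$ and another one erasing $y$, then $E$ has the same solutions as $(xy,yx)$.
\end{lemma}

\begin{proof}
The first solution, restricted to the $n-1$ unknowns other than $x$, still has rank $n-1$. By the first claim of Lemma~\ref{criterion}, deleting $x$ from $E=(u,v)$ thus leaves a trivial equation. The same holds for $y$. Hence
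\[
u=u_0z_1u_1\cdots z_su_s,\qquad v=v_0z_1v_1\cdots z_sv_s,
\]
where $z_i\in\Xi\setminus\{x,y\}$, and $u_i,v_i\in\{x,y\}^*$ satisfy $\overline{u_i}=\overline{v_i}$. Comparing lengths, we see that a morphism $g$ solves $E$ if and only if $g(u_i)=g(v_i)$ for all $i$. This holds if $g(x)$ and $g(y)$ commute. Conversely, it is a nontrivial relation between $g(x)$ and $g(y)$ for at least one $i$, and so forces them to commute.
\end{proof}

Everything is now in place for the two theorems.

\begin{theorem}\label{pair}
Let $E$ and $E'$ be two strongly independent equations in $n$ unknowns, and let $h_1,\dots,h_m$ be pairwise linearly nonequivalent common solutions of rank $n-1$. Then
\begin{enumerate}
\item[(a)] $t_{k\ell}^{E,E'}\ne0$ for some $k<\ell$, and $m\leq2(|E|_{x_k}+|E|_{x_\ell})$ for every such pair;
\item[(b)] $m\leq|E|+|E'|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Some solution of $E$ of rank $n-1$ does not solve $E'$, so Lemma~\ref{criterion} yields $k<\ell$ with $t=t_{k\ell}^{E,E'}\neq0$. Fix any such pair. By the same lemma, $\overline{h_i}(t)=0$ for all $i$.

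At most one $h_i$ is erasing. Two of them would erase different unknowns, being linearly nonequivalent, and then $E$ and $E'$ would have the same solutions by Lemma~\ref{erasing}. Lemma~\ref{regions} therefore shows that $t$ contains $m$ pairwise incomparable monomials.

On the other hand, if $E'=(u',v')$, then
\[
t=S_{E,k}\,(\partial_{x_\ell}u'-\partial_{x_\ell}v')-S_{E,\ell}\,(\partial_{x_k}u'-\partial_{x_k}v').
\]
Each $S_{E,i}$ is a signed sum of $|E|_{x_i}$ monomials. Thus $t$ is a signed sum of $2(|E|_{x_k}+|E|_{x_\ell})$ polynomials of the form $\X^\alpha\partial_xw$. Each monomial of $t$ occurs in at least one of them, and none of them contains two incomparable monomials. This proves (a).

In particular $m\leq2|E|$, and by symmetry $m\leq2|E'|$. The average of these two inequalities is (b).
\end{proof}

\begin{theorem}\label{system}
Let $T=\{E_1,\dots,E_m\}$, $m\geq2$, be a strongly independent system in $n$ unknowns. Put $c=1$ if $T$ has a solution of rank $n-1$, and $c=2$ otherwise. Then
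\[
m\leq|E_1|+|E_2|+c
\qquad\text{and}\qquad
m\leq2(|E_1|_{x_k}+|E_1|_{x_\ell})+c
\]
for some $1\leq k<\ell\leq n$.
\end{theorem}

\begin{proof}
For $i=3,\dots,m$, let $\ph_i$ be a morphism of rank $n-1$ solving all equations of $T$ except $E_i$. If $c=1$, add to this list a solution $\ph_0$ of $T$ of rank $n-1$. We obtain $m-c$ common solutions of $E_1$ and $E_2$.

By Lemmas~\ref{criterion} and~\ref{cosets}, linearly equivalent solutions of $E_1$ of rank $n-1$ solve exactly the same equations. No two morphisms in our list do so, hence they are pairwise linearly nonequivalent. Now apply Theorem~\ref{pair} to $E_1$ and $E_2$.
\end{proof}

We close with an illustration on the pair
\[
E=(xyz,zyx),\qquad E'=(xyyz,zyyx)
\]
from \cite{HN}. It is strongly independent, as the morphisms sending $(x,y,z)$ to $(a,b,aba)$ and to $(a,b,abba)$ show. Writing $X,Y,Z$ for $\overline x,\overline y,\overline z$, we find
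\begin{align*}
S_E&=(1-YZ,\ X-Z,\ XY-1),\\
S_{E'}&=(1-Y^2Z,\ (X-Z)(1+Y),\ XY^2-1),\\
t_{13}^{E,E'}&=XY^2-XY+YZ-Y^2Z.
\end{align*}
No three of these four monomials are pairwise incomparable. By Lemmas~\ref{criterion} and~\ref{regions}, all nonerasing common solutions of rank two are therefore linearly equivalent. One of them sends $(x,y,z)$ to $(a,b,a)$, so each of them satisfies $|h(x)|=|h(z)|$, and consequently $h(x)=h(z)$.

\end{document}
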